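\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{ramsey}{Ramsey's theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that chromatic number\\ is Ramsey distinguishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $F\rightarrow G$ if, however the edges of the graph $F$ are coloured red and blue, some copy of $G$ is monochromatic. Savery proved that whenever $\chi(G)<\chi(H)$ there is a graph $F$ with $F\rightarrow G$ and $F\not\rightarrow H$. We give a short proof in which $F$ is an explicit variant of the shift graph. It uses only Ramsey's theorem, the pigeonhole principle and greedy colouring, and it works for any number of colours.
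\end{abstract}

\section{Introduction}\label{intro}

For finite graphs $F$ and $G$, we write $F\rightarrow G$, and call $F$ Ramsey for $G$, if it is impossible to colour the edges of $F$ red and blue without creating a monochromatic copy of $G$. Following Szab\'o, Zumstein, and Z\"urcher \cite{szabo}, two graphs are called Ramsey equivalent if exactly the same graphs are Ramsey for them. A parameter which takes equal values on Ramsey equivalent graphs is said to be Ramsey distinguishing.

Interest in such parameters comes largely from a question of Fox, Grinshpun, Liebenau, Person, and Szab\'o \cite{fox}, who asked whether Ramsey equivalent connected graphs can be non-isomorphic. This has been ruled out for pairs of 3-connected graphs by Clemens, Liebenau, and Reding \cite{clemens}, and for pairs of trees in a recent preprint of Attwa \cite{attwa}. Theorems of Folkman \cite{folkman} and of Ne\v{s}et\v{r}il and R\"odl \cite{NR76,NR79} show that clique number and odd girth are Ramsey distinguishing. For the chromatic number $\chi$, partial results were obtained by Axenovich, Rollin, and Ueckerdt \cite{axenovich}, and the general case was settled by Savery \cite{savery}.

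Savery's construction is recursive. At each step, copies of the current graph are placed in the edges of a hypergraph with large girth and small independence number, supplied by a theorem of Erd\H{o}s and Hajnal \cite{EH66}, and the result is joined to an independent set. An analysis of short cycles and a minimal counterexample argument control the chromatic numbers of small monochromatic subgraphs, while a focussing lemma from \cite{fox} carries the Ramsey property through the induction. The result also follows from the later girth Ramsey theorem of Reiher and R\"odl \cite{reiher}, which is much stronger and much harder to prove.

The purpose of this paper is to give a direct proof of Savery's theorem.

\begin{theorem}[Savery \cite{savery}]\label{main}
For any two graphs $G$ and $H$ satisfying $\chi(G)<\chi(H)$, some graph $F$ satisfies $F\rightarrow G$ and $F\not\rightarrow H$.
\end{theorem}

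We need no recursive construction, no hypergraphs of large girth and no focussing lemma. Our graph is defined by one formula, and its edges come in $2\chi(G)-3$ types. A small subgraph which uses only $s$ types can be coloured greedily with $s+1$ colours. On the other hand, Ramsey's theorem reduces an arbitrary edge colouring to one which depends only on the type, and any $s$ types together contain a large complete $(s+1)$-partite graph.

The two properties we aim for are essentially those which Savery establishes for his graphs, and the closing count is also his; our contribution is the graph and the verification of these properties. Shift graphs are due to Erd\H{o}s and Hajnal \cite{EH68}, and applying Ramsey's theorem to them is standard. Unions of graphs defined by order types appear in the early work of Ne\v{s}et\v{r}il and R\"odl \cite{NR76}; see \cite{avart} for background. Our colouring argument is motivated by the view of the shift graph on infinite sequences as a graph generated by a function, as in Kechris, Solecki, and Todorcevic \cite{KST}.

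Section~\ref{sect_proof} contains the whole proof of Theorem~\ref{main}. In Section~\ref{sect_ext} we recover the other results of \cite{savery} from the same graph and pose a question.

Throughout, $[n]=\{1,\ldots,n\}$, and $K_k(M)$ is the complete multipartite graph with $k$ parts of size $M$.

\section{Two lemmas and proof of Theorem~\ref{main}}\label{sect_proof}

The only result we quote is the following, from \cite{ramsey}.

\begin{ramsey}
Let $s$, $q$, and $w$ be positive integers. If $n$ is sufficiently large, then for every $q$-colouring of the $s$-element subsets of $[n]$ there is a set $W\subseteq[n]$ of size $w$ whose $s$-element subsets all have the same colour.
\end{ramsey}

\begin{definition}\label{def_shift}
Let $b\geq 2$ and $t,n\geq 1$ be integers, and put $d=b^t$. The vertices of the graph $S(b,t,n)$ are the strictly increasing sequences $x=(x_0,\ldots,x_{d-1})$ with terms in $[n]$. For $i\in[t]$, a vertex $y$ is an \emph{$i$-shift} of a vertex $x$ if
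\begin{equation}\label{shift}
y_p=\begin{cases}
x_{p+b^{i-1}} & \text{for } 0\leq p<b^i-b^{i-1},\\
x_p & \text{for } b^i\leq p<d.
\end{cases}
\end{equation}
The edges of $S(b,t,n)$ are the pairs $xy$ in which $y$ is an $i$-shift of $x$ for some $i$, and we call $i$ the \emph{type} of the edge.
\end{definition}

In words, an $i$-shift deletes the first $b^{i-1}$ terms of $x$ and inserts equally many new terms directly after $x_{b^i-1}$. For example, when $b=3$ and $t=2$ the 1-shifts and 2-shifts of $(x_0,\ldots,x_8)$ are, respectively, the vertices of the form
\[
(x_1,x_2,*,x_3,x_4,x_5,x_6,x_7,x_8)\qquad\text{and}\qquad(x_3,x_4,x_5,x_6,x_7,x_8,*,*,*).
\]
If $y$ is an $i$-shift of $x$ then $y_0=x_{b^{i-1}}>x_0$. Hence there are no loops, and each edge has exactly one type.

If every vertex had at most one $i$-shift for each $i$, then we could colour greedily in decreasing order of first term. The proof of the first lemma shows that in a small subgraph this becomes true after some vertices are identified.

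\begin{lemma}\label{local}
Let $T\subseteq[t]$, and let $H$ be a subgraph of $S(b,t,n)$ with fewer than $b$ vertices whose edges all have types in $T$. Then $\chi(H)\leq |T|+1$.
\end{lemma}

\begin{proof}
For $0\leq r\leq b-1$, write $x\equiv_r x'$ if $x_p=x'_p$ for every position $p$ whose digits in base $b$ are all at most $r$. Suppose that $r\leq b-2$ and that $p$ is such a position. Then either $p\geq b^i$, or else $p<b^i-b^{i-1}$ and the digits of $p+b^{i-1}$ are all at most $r+1$. So \eqref{shift} shows that
\begin{equation}\label{determined}
\text{if $x\equiv_{r+1}x'$, and $y$, $y'$ are $i$-shifts of $x$, $x'$ respectively, then $y\equiv_r y'$.}
\end{equation}

The relations $\equiv_0,\ldots,\equiv_{b-1}$ give $b$ partitions of $V(H)$, each refining the one before and each having at most $b-1$ classes. Hence $\equiv_r$ and $\equiv_{r+1}$ give the same partition for some $r\leq b-2$. Consider a class $X$ of this partition. By \eqref{determined}, those vertices of $H$ which are $i$-shifts of members of $X$, if there are any, lie in a single class $f_i(X)$. The members of a class share their first term, and this term is larger for $f_i(X)$ than for $X$.

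Now colour the classes with $|T|+1$ colours in decreasing order of first term, breaking ties arbitrarily, and giving each class $X$ a colour not used on any $f_i(X)$ with $i\in T$. Every edge of $H$ joins some class $X$ to one of these classes $f_i(X)$, so this is a proper colouring of $H$.
\end{proof}

The second lemma rests on the fact that for $i<j$, an $i$-shift alters only positions which a $j$-shift would delete.

\begin{lemma}\label{partite}
Let $b\geq 2$ and $t,q,M\geq 1$ be integers and let $n$ be sufficiently large. For every $q$-edge-colouring of $S(b,t,n)$ there are colours $c_1,\ldots,c_t$ and disjoint sets $V_0,\ldots,V_t$, each of at least $M$ vertices, such that whenever $0\leq i<j\leq t$, every vertex of $V_i$ is joined to every vertex of $V_j$ by an edge of colour $c_j$.
\end{lemma}

\begin{proof}
If $y$ is an $i$-shift of $x$, then the terms of $x$ and $y$ together form a set of size $d+b^{i-1}$. Each subset of $[n]$ of this size arises from exactly one edge of type $i$: omit its first $b^{i-1}$ elements to get $y$, and omit the $b^{i-1}$ elements following its first $b^i$ to get $x$. We can therefore apply Ramsey's theorem to each type in turn, each time inside the set found at the previous step. This gives colours $c_1,\ldots,c_t$ and a set $W\subseteq[n]$ of size $w=(d+1)(d+M)$ such that every edge of type $i$ with all its terms in $W$ has colour $c_i$. From now on we consider only vertices with all terms in $W$, and after an order-preserving relabelling we may assume that $W=[w]$.

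Let $x$ be the vertex with $x_p=(p+1)(d+M)$. Let $V_0$ be the set of vertices which agree with $x$ in all positions $p\geq 1$, and for $i\in[t]$ let $V_i$ be the set of $i$-shifts of $x$. Each of these sets has at least $M$ members, since there are at least $d+M-1$ unused integers in every gap of $x$, including those at the two ends.

Let $0\leq i<j\leq t$ and $y\in V_i$. Then $y$ agrees with $x$ in all positions $p\geq b^i$, and so in all positions $p\geq b^{j-1}$. By \eqref{shift}, the $j$-shifts of a vertex depend only on its terms in these positions. Thus every member of $V_j$ is a $j$-shift of $y$, and so is distinct from $y$ and joined to it in colour $c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=\chi(G)$. If $G$ has no edges then we can take $F=G$, so suppose that $k\geq 2$. Put $M=|V(G)|$ and
\[
F=S\bigl(|V(H)|+1,\;2k-3,\;n\bigr),
\]
where $n$ is large enough for Lemma~\ref{partite} with $q=2$.

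Given a red-blue colouring of the edges of $F$, apply Lemma~\ref{partite}. Some $k-1$ of the colours $c_1,\ldots,c_{2k-3}$ are equal. The corresponding sets $V_j$, together with $V_0$, yield a monochromatic $K_k(M)$, which contains $G$. Hence $F\rightarrow G$.

Now colour the edges of types $1,\ldots,k-1$ red and those of the other $k-2$ types blue. By Lemma~\ref{local}, every monochromatic subgraph on $|V(H)|$ vertices has chromatic number at most $k<\chi(H)$. Hence $F\not\rightarrow H$.
\end{proof}

\section{Extensions and an open problem}\label{sect_ext}

Nothing in this section is needed for Theorem~\ref{main}. The two theorems below are from \cite[Section 3]{savery}, and we deduce them as is done there, with $S(b,t,n)$ in place of the recursively defined graphs.

\subsection{More colours}

Write $F\rightarrow(G_1,\ldots,G_q)$ if each colouring of the edges of $F$ with colours from $[q]$ has a copy of $G_c$ in colour $c$ for some $c$. When every $G_c$ equals $G$ we abbreviate this to $F\rightarrow(G)_q$.

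\begin{theorem}[Savery \cite{savery}]\label{multi}
Suppose that the graphs $G_1,\ldots,G_q,H_1,\ldots,H_q$ each have an edge, and that $\sum_c\chi(G_c)<\sum_c\chi(H_c)$. Then some graph $F$ satisfies $F\rightarrow(G_1,\ldots,G_q)$ and $F\not\rightarrow(H_1,\ldots,H_q)$.
\end{theorem}

\begin{proof}
Let $b$ and $M$ exceed the orders of all these graphs, let $t=1+\sum_c(\chi(G_c)-2)$, and take $F=S(b,t,n)$ with $n$ large. In Lemma~\ref{partite} some colour $c$ must occur at least $\chi(G_c)-1$ times among $c_1,\ldots,c_t$, which gives a copy of $G_c$ in colour $c$. On the other hand $t\leq\sum_c(\chi(H_c)-2)$, so the types can be shared among the colours with colour $c$ receiving at most $\chi(H_c)-2$ of them. By Lemma~\ref{local}, there is then no copy of $H_c$ in colour $c$.
\end{proof}

In particular Theorem~\ref{main} holds for any number of colours, the case of edgeless $G$ again being trivial.

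\subsection{The smallest colour class}

Let $a(G)$ be the least possible size of a colour class in a proper colouring of $G$ with $\chi(G)$ colours. Together with Theorem~\ref{main}, the next result shows that $a$ is Ramsey distinguishing.

\begin{theorem}[Savery \cite{savery}]\label{class}
If $\chi(G)=\chi(H)$ and $a(G)<a(H)$, then for each $q\geq 2$ some graph $F$ satisfies $F\rightarrow(G)_q$ and $F\not\rightarrow(H)_q$.
\end{theorem}

\begin{proof}
Let $k=\chi(G)$. If $k=1$ take $F=G$. Otherwise put $M=|V(G)|$, $b=|V(H)|+1$, and $t=q(k-2)$, and let $S=S(b,t,n)$ with $n$ large. (For $t=0$ this means the edgeless graph on $n$ vertices, for which both lemmas are trivial.) Form $F$ by joining every vertex of $S$ to every vertex of a new independent set $A$ of size $q\cdot a(G)$.

Given a $q$-edge-colouring of $F$, label each vertex of $S$ with the list of colours of its edges to $A$. By Ramsey's theorem we can replace $[n]$ by a large subset on which all these labels agree. Some $a(G)$ vertices of $A$ are then joined to all remaining vertices of $S$ in a single colour $c$. Apply Lemma~\ref{partite} to what remains of $S$. If some colour occurs at least $k-1$ times among $c_1,\ldots,c_t$, we obtain a monochromatic $K_k(M)$. If not, then $c$ occurs exactly $k-2$ times, so there is a $K_{k-1}(M)$ in colour $c$, and adding the $a(G)$ vertices gives a copy of $G$ in colour $c$.

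To avoid $H$, assign to each colour $k-2$ of the types and all the edges at $a(G)$ of the vertices of $A$. By Lemma~\ref{local}, a monochromatic copy of $H$ would become $(k-1)$-colourable on deleting an independent set of at most $a(G)$ vertices, contradicting $a(G)<a(H)$.
\end{proof}

\subsection{An open problem}

Our proof applies Ramsey's theorem to sets of more than $|V(H)|^{2\chi(G)-3}$ elements, so the graph $F$ is very large, and we claim no quantitative improvement on \cite{savery}. Also, like Savery's graph, $F$ may contain copies of $H$. These can be avoided altogether. Reiher and R\"odl \cite{reiher} show that for every $G$ and $N$ there is a graph $F\rightarrow G$ in which any set of at most $N$ vertices induces a subgraph of a graph built from copies of $G$, each meeting the union of the earlier ones in at most one vertex or in a common edge. Such graphs are $\chi(G)$-colourable.

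\begin{question}
Is there a proof, comparable in length to the one in Section~\ref{sect_proof}, that if $\chi(G)<\chi(H)$ then some graph which is Ramsey for $G$ contains no copy of $H$?
\end{question}

The case $G=K_k$, $H=K_{k+1}$ of this statement is Folkman's theorem \cite{folkman}.

\end{document}
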